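\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\cX{\mathcal X}

\title[Positivstellens\"atze for Affine Actions]{Positivstellens\"atze for Affine Actions on $L^p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozawa characterized Kazhdan's property (T) by a sum of squares identity. In this paper we prove an analogue for the fixed point property on $L^p$-spaces, for every $1<p<\infty$: a finitely generated group has this property if and only if it satisfies a single inequality in finitely many real variables, of a prescribed form. For even $p$ the inequality is a sum of squares identity with rational coefficients. We deduce that the fixed point property on $L^p$-spaces is semidecidable, and that the critical exponent of a finitely presented group is computable from below. We finally obtain linear certificates for the fixed point property on all Banach spaces with a given modulus of convexity of power type.
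\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we use convex geometry and real algebra to study isometric group actions on Banach spaces. A group $\Gamma$ has the \emph{fixed point property} for a class $\cX$ of real Banach spaces, if every affine isometric action of $\Gamma$ on a space from $\cX$ has a fixed point. For Hilbert spaces this is Kazhdan's property (T). For $L^p$-spaces it is called $FL^p$, and its systematic study was begun by Bader, Furman, Gelander and Monod \cite{BFGM}. For large $p$ it is strictly stronger than (T), since every hyperbolic group acts properly on some $\ell^p$-space \cite{Yu}. Marrakchi and de la Salle \cite{MS} proved that $FL^q$ implies $FL^p$ for $p\leq q$. So the whole family of properties is governed by the \emph{critical exponent} $p_\Gamma$, the supremum of all $p$ for which $\Gamma$ has $FL^p$.

Let $S$ be a finite symmetric generating set, and let $\Delta=|S|-\sum_{s\in S}s$ be the Laplace operator. Netzer and Thom \cite{NT} showed that $\Delta$ is an interior point of the cone of sums of hermitian squares in the square of the augmentation ideal. This fact is at the heart of the following result.

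\begin{theorem*}[Ozawa \cite{Oz}]
The group $\Gamma$ has property (T) if and only if $\Delta^2-\epsilon\Delta$ is a sum of hermitian squares in $\R[\Gamma]$, for some $\epsilon>0$.
\end{theorem*}

So whenever a finitely presented group has property (T), a finite computation will prove it. This is how property (T) was established for $\mathrm{Aut}(F_n)$, $n\geq5$ \cite{KNO,KKN}. For $FL^p$ there are finite criteria as well, due to Bourdon \cite{Bo}, Nowak \cite{No}, and de Laat and de la Salle \cite{LS}. They extend the criterion of \.Zuk \cite{Zu}, and like it they are sufficient conditions only. The question is whether $FL^p$ \emph{always} has a finite certificate. We are not aware of an earlier answer for any $p>2$.

Our main result is that it does. For $a=\sum_g a_gg\in\R[\Gamma]$ and $u\colon\Gamma\to\R$ write $a(u)=\sum_g a_gu(g)$.

\begin{theorem*}
Let $1<p<\infty$ not be an even integer. Then $\Gamma$ has $FL^p$ if and only if there are rational numbers $\epsilon>0$ and $\lambda_1,\dots,\lambda_m$, elements $s_i\in S$, and elements $a_i\in\Q[\Gamma]$ with coefficient sum zero, such that
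$$|\Delta(u)|^p-\epsilon\sum_{s\in S}|u(s)-u(1)|^p\ \geq\ \sum_{i=1}^m\lambda_i\bigl(|a_i(u)|^p-|(s_ia_i)(u)|^p\bigr)$$
for all $u\colon\Gamma\to\R$.
\end{theorem*}

For even $p$ the same inequality characterizes the fixed point property on closed subspaces of $L^p$-spaces, while $FL^p$ is characterized by an identity between rational functions (Theorem \ref{finite}). In particular $FL^p$ is semidecidable (Theorem \ref{algo}). In Section \ref{sec:uc} we treat all spaces with a given modulus of convexity of power type. The result there contains Ozawa's theorem as a special case.

Some qualitative consequences of such certificates are already known. Rescaling arguments going back to Shalom \cite{Sh} and Gromov \cite{Gr} show that these fixed point properties follow from finitely many relations, see Stalder \cite{St}. That subspaces of $L^p$ can be described by scalar inequalities is an idea of Krivine \cite{Kr}.

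Note that the certificates involve the ordinary linear Laplace operator for every $p$, and not the $p$-Laplacian. This is possible by a fixed point criterion for uniformly convex spaces, which we prove in Section \ref{sec:lap}. Harmonic cocycles with values in $L^p$ were used before in \cite{MS}.

\section{A Fixed Point Criterion}\label{sec:lap}

Throughout, $\Gamma$ is a group with a finite nonempty symmetric generating set $S$. Nothing changes if $S$ is a list $s_1,s_1^{-1},\dots,s_k,s_k^{-1}$ with repetitions. All Banach spaces are real. We denote by $\omega\subset\R[\Gamma]$ the ideal of elements with coefficient sum zero, and set $\omega_\Q=\omega\cap\Q[\Gamma]$ and $c(g)=g-1$. Since $c(gh)=c(g)+gc(h)$, the space $\omega$ is spanned by the elements $gc(s)$ with $g\in\Gamma$ and $s\in S$.

Let $\alpha$ be an affine isometric action on a Banach space $X$, with linear part $\pi$. Every $x\in X$ defines a linear map
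$$b_x\colon\omega\to X,\qquad b_x\Bigl(\sum_g a_gg\Bigr)=\sum_g a_g\,\alpha(g)x,$$
and $b_x(ga)=\pi(g)b_x(a)$. Conversely, let $\pi$ be a linear isometric representation and $b\colon\omega\to X$ linear and equivariant. Then $\alpha(g)\xi=\pi(g)\xi+b(c(g))$ is an affine isometric action with $b_0=b$. We write
$$d(x)=\max_{s\in S}\|\alpha(s)x-x\|,\qquad Mx=\frac1{|S|}\sum_{s\in S}\alpha(s)x.$$
The map $M$ is affine and $1$-Lipschitz, and $b_x(\Delta)=|S|(x-Mx)$.

\begin{lemma}\label{harm}
Assume that $X$ is strictly convex and that $\alpha$ has a fixed point. If $b_x(\Delta)=0$, then $x$ is a fixed point.
\end{lemma}
\begin{proof}
Let $x_0$ be fixed and $\xi=x-x_0$. Then $\xi$ is the average of the vectors $\pi(s)\xi$, which all have norm $\|\xi\|$. By strict convexity they are all equal to $\xi$.
\end{proof}

The next lemma says that a symmetric random walk has no drift in $X$. For uniformly smooth spaces, quantitative statements of this kind are due to Naor and Peres \cite{NP}.

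\begin{lemma}\label{drift}
Assume that $X$ is uniformly convex and let $\delta>0$. Then there is some $N$, such that for every $x\in X$ there is $1\leq n\leq N$ with
$$\|x-M^nx\|\leq\delta n\cdot d(x).$$
\end{lemma}
\begin{proof}
Let $\mu=|S|^{-1}\sum_s s$, so that $x-M^nx=b_x(1-\mu^n)$. If the claim fails, there are $x_j\in X$ with
$$\|b_{x_j}(1-\mu^n)\|>\delta n\cdot d(x_j)\quad\mbox{for }1\leq n\leq j.$$
In particular $d(x_j)>0$. The norm of $b_{x_j}(c(g))/d(x_j)$ is at most the word length of $g$. So the maps $b_{x_j}/d(x_j)$ define an equivariant linear map $b\colon\omega\to Y$ into an ultrapower $Y$ of $X$, with $\|b(1-\mu^n)\|\geq\delta n$ for all $n$. We denote the representation on $Y$ again by $\pi$.

The space $Y$ is uniformly convex, hence reflexive. By the mean ergodic theorem the vectors
$$v_n=\frac1n\,b(1-\mu^n)=\frac1n\sum_{k=0}^{n-1}\pi(\mu)^k\,b(1-\mu)$$
converge to some $v$ with $\pi(\mu)v=v$, and we have $\|v\|\geq\delta$. By strict convexity $v$ is $\Gamma$-invariant. The set of all $\psi\in Y^*$ with $\|\psi\|\leq1$ and $\psi(v)=\|v\|$ is nonempty, convex, weakly compact and $\Gamma$-invariant. By the fixed point theorem of Ryll-Nardzewski it contains an invariant functional $\psi$.

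Now $g\mapsto\psi(b(c(g)))$ is a homomorphism from $\Gamma$ to $\R$. Since $S$ is symmetric, we get $\psi(b(1-\mu))=0$. So $\psi(v_n)=0$ for all $n$, which contradicts $\psi(v)\geq\delta$.
\end{proof}

\begin{theorem}\label{crit}
Assume that $X$ is uniformly convex, and that there is $C>0$ with $d(x)\leq C\|b_x(\Delta)\|$ for all $x\in X$. Then $\alpha$ has a fixed point.
\end{theorem}
\begin{proof}
Apply Lemma \ref{drift} with $\delta=(2C|S|)^{-1}$. Given $x$, choose $n\leq N$ as in the lemma and set $y=\frac1n\sum_{k<n}M^kx$. From $\|M^{k+1}x-M^kx\|\leq d(x)$ we get $\|y-x\|\leq Nd(x)$. Since $y-My=(x-M^nx)/n$, we also get
$$d(y)\leq C|S|\cdot\|y-My\|\leq d(x)/2.$$
Iterating the step from $x$ to $y$ gives a Cauchy sequence along which $d$ tends to zero. Its limit is a fixed point.
\end{proof}

\section{Homogeneous Functions and Separation}\label{sec:cone}

Let $W$ be a real vector space and $Q\subset W$ a convex cone containing $0$. An element $e\in Q$ is an \emph{order unit}, if for every $f\in W$ there is $C>0$ with $Ce\pm f\in Q$. A \emph{state} is a linear functional $\varphi\colon W\to\R$ with $\varphi\geq0$ on $Q$ and $\varphi(e)=1$. The following duality is standard. We derive it from \cite[Theorem 2.1]{NT}, which states that for every $f\notin Q$ there are a real closed field $\mathbf R\supset\R$ and an $\R$-linear map $\psi\colon W\to\mathbf R$, such that $\psi\geq0$ on $Q$ and $\psi(f)<0$.

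\begin{lemma}\label{dual}
If $e$ is an order unit, then for all $f\in W$
$$\sup\{t\in\R\mid f-te\in Q\}=\inf\{\varphi(f)\mid\varphi\mbox{ a state}\}.$$
If there is a state, the infimum is attained. Otherwise both sides are $+\infty$.
\end{lemma}
\begin{proof}
The inequality $\leq$ is clear. Assume $f-te\notin Q$, and choose $\psi$ as above with $\psi(f-te)<0$. Since $e$ is an order unit, every value of $\psi$ is bounded in absolute value by a real multiple of $\psi(e)$. So $\psi(e)>0$, and the standard part of $\psi/\psi(e)$ is a state $\varphi$ with $\varphi(f)\leq t$. This proves equality. Finally, the states form a closed subset of a product of compact intervals, so the infimum is attained.
\end{proof}

From now on let $1<p<\infty$. We regard each $a\in\omega$ as the linear form $u\mapsto a(u)$ on $\R^\Gamma$.

\begin{definition}
We denote by $\cC_p$ the space of all functions $F(a_1,\dots,a_n)$ on $\R^\Gamma$, where $a_i\in\omega$, and $F\colon\R^n\to\R$ is continuous with $F(tx)=|t|^pF(x)$ for all $t\in\R$. We denote by $\cP_p\subset\cC_p$ the span of the functions $|a|^p$, $a\in\omega$.
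\end{definition}

The group acts on both spaces by $(gf)(u)=f(u(g\,\cdot\,))$, that is,
$$g\cdot F(a_1,\dots,a_n)=F(ga_1,\dots,ga_n).$$
For $W=\cC_p$ or $W=\cP_p$, a \emph{coboundary} is a function $\sum_{s\in S}(f_s-sf_s)$ with $f_s\in W$. By telescoping, $f-gf$ is a coboundary for all $g\in\Gamma$ and $f\in W$. We let $Q(W)$ be the cone of all sums of a coboundary and a pointwise nonnegative element of $W$, and set
$$E_p=\sum_{s\in S}|c(s)|^p.$$
For a finite set $B\subset\Gamma$ we also use the notation
$$\omega_B=\mathrm{span}\{gc(s)\mid g\in B,\ s\in S\},\qquad\rho_{B,p}=\sum_{g\in B}gE_p.$$
We say that $f\in\cC_p$ is \emph{supported in $B$}, if the $a_i$ can be chosen in $\omega_B$. Then $f$ is a function on the finite-dimensional dual space $\omega_B^*$, on which $\rho_{B,p}$ vanishes only at the origin. Every $f\in\cC_p$ is supported in some $B$.

\begin{lemma}\label{unit}
The function $E_p$ is an order unit of $Q(\cC_p)$ and of $Q(\cP_p)$.
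\end{lemma}
\begin{proof}
Let $f$ be supported in $B$. By homogeneity and compactness we have $|f|\leq C\rho_{B,p}$ for some $C$. The difference $\rho_{B,p}-|B|E_p$ is a coboundary in $\cP_p$. So $C|B|E_p\pm f$ belongs to the cone.
\end{proof}

\begin{remark}
The assignment $|a|^2\mapsto a^*a$ extends to a linear map on $\cP_2$. It kills all coboundaries and sends $E_2$ to $2\Delta$. So Lemma \ref{unit} is the counterpart in degree $p$ of the interior point theorem from \cite{NT}.
\end{remark}

\section{A Positivstellensatz for Actions on $L^p$-Spaces}\label{sec:lp}

We now show that the states of the two cones correspond to affine actions. We call a linear functional \emph{positive} if it is nonnegative on nonnegative functions.

\begin{proposition}\label{tostate}
Let $\alpha$ be an affine isometric action on a closed subspace $X$ of $L^p(\Omega)$, and let $x\in X$. Then there is an invariant positive functional $\varphi$ on $\cP_p$ with
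$$\varphi(|a|^p)=\|b_x(a)\|^p\quad\mbox{for all }a\in\omega.$$
If $X=L^p(\Omega)$, there is such a functional on $\cC_p$.
\end{proposition}
\begin{proof}
Choose representatives of the countably many elements $\alpha(g)x$, and set $u_w(g)=(\alpha(g)x)(w)$ for $w\in\Omega$. Then $\varphi(f)=\int f(u_w)\,dw$ is a positive functional on $\cC_p$, and
$$\varphi(F(a_1,\dots,a_n))=\int F(b_x(a_1),\dots,b_x(a_n)).$$
It is invariant on $\cP_p$, since $\pi$ is isometric.

Let now $X=L^p(\Omega)$ and $p\neq2$. For invariance on $\cC_p$ it is enough to show
\begin{equation}\label{inv}
\int F(T\xi_1,\dots,T\xi_n)=\int F(\xi_1,\dots,\xi_n)
\end{equation}
for every linear isometry $T$ of $X$. By \cite{La}, the equality
$$\|\xi+\eta\|^p+\|\xi-\eta\|^p=2\|\xi\|^p+2\|\eta\|^p$$
holds if and only if $\xi\eta=0$ almost everywhere. So $T$ preserves disjointness of supports. Assume first that $\xi_i=\sum_k t_{ik}1_{A_k}$, with finitely many disjoint sets $A_k$ of finite measure. Then
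$$F(T\xi_1,\dots,T\xi_n)=\sum_kF(t_{1k},\dots,t_{nk})\,|T1_{A_k}|^p,$$
which gives \eqref{inv}. Such tuples are dense. Both sides of \eqref{inv} are continuous in the $\xi_i$, since for every $\delta>0$ there is $C$ with $|F(y)-F(z)|\leq\delta|y|^p+C|y-z|^p$ on $\R^n$. This proves \eqref{inv} in general.

For $p=2$ we use a different functional. Let $u$ be the centered Gaussian process on $\Gamma$ with covariance $\langle\alpha(g)x,\alpha(h)x\rangle$, and let $\varphi(f)$ be the expectation of $f(u)$. The law of $(a_1(u),\dots,a_n(u))$ is determined by the numbers $\langle b_x(a_i),b_x(a_j)\rangle$. These do not change if each $a_i$ is replaced by $ga_i$.
\end{proof}

The next construction takes the place of the GNS-construction.

\begin{proposition}\label{toaction}
Let $\varphi$ be an invariant positive functional on $\cC_p$. Then there is an affine isometric action on an $L^p$-space with $\|b_0(a)\|^p=\varphi(|a|^p)$ for all $a\in\omega$. If $\varphi$ is only given on $\cP_p$, there is such an action on a closed subspace of an $L^p$-space.
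\end{proposition}
\begin{proof}
First let $\varphi$ be any positive functional on $\cC_p$. Let $\mathcal L$ be the vector lattice of all functions $H(a_1,\dots,a_n)$, where $a_i\in\omega$ and $H$ is continuous and positively homogeneous of degree one. For $h\in\mathcal L$ set
$$\widehat h(u)=\tfrac12\bigl(|h(u)|^p+|h(-u)|^p\bigr),\qquad\|h\|=\varphi(\widehat h)^{1/p}.$$
The map $h\mapsto\varphi(\widehat h)$ is nonnegative, convex, even and homogeneous of degree $p$. So $\|\cdot\|$ is a seminorm. It is monotone in $|h|$, and it satisfies $\|h+k\|^p=\|h\|^p+\|k\|^p$ whenever $hk=0$.

Dividing out the null vectors and completing, we obtain a Banach lattice $X$. Its norm is again $p$-additive. Indeed, let $\xi,\eta\geq0$ be disjoint, and approximate them by $h_j,k_j\geq0$ from $\mathcal L$. Then $h_j-h_j\wedge k_j$ and $k_j-h_j\wedge k_j$ have product zero and also converge to $\xi$ and $\eta$. By Kakutani's theorem \cite[Theorem 1.b.2]{LT}, a Banach lattice with $p$-additive norm is isometric to an $L^p$-space. The inclusion $\omega\subset\mathcal L$ gives a linear map $b\colon\omega\to X$ with $\|b(a)\|^p=\varphi(|a|^p)$.

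If $\varphi$ is invariant, the action of $\Gamma$ on $\mathcal L$ extends to an isometric representation on $X$, for which $b$ is equivariant. This proves the first claim.

If $\varphi$ is given on $\cP_p$, we extend it to a positive functional on $\cC_p$. This is possible by the extension theorem of M.~Riesz, since every element of $\cC_p$ is dominated by a multiple of some $\rho_{B,p}\in\cP_p$. The extension need not be invariant. But we still have $\|b(ga)\|=\|b(a)\|$, so $b(a)\mapsto b(ga)$ defines an isometric representation on the closure of $b(\omega)$.
\end{proof}

For a class $\cX$ of Banach spaces we define
$$\epsilon_p(\cX)=\inf\ \frac{\|b_x(\Delta)\|^p}{\sum_{s\in S}\|\alpha(s)x-x\|^p}\ \in[0,\infty].$$
The infimum runs over all affine isometric actions $\alpha$ on spaces from $\cX$, and all points $x$ which are not fixed.

\begin{theorem}\label{pos}
Let either $W=\cC_p$ and $\cX$ be the class of $L^p$-spaces, or let $W=\cP_p$ and $\cX$ be the class of their closed subspaces. Then
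$$\epsilon_p(\cX)=\sup\{t\in\R\mid|\Delta|^p-tE_p\in Q(W)\}.$$
Moreover, $\Gamma$ has the fixed point property for $\cX$ if and only if
$$|\Delta|^p-\epsilon E_p\in Q(W)\quad\mbox{for some }\epsilon>0.$$
\end{theorem}
\begin{proof}
The states of $Q(W)$ are the invariant positive functionals with $\varphi(E_p)=1$. By Propositions \ref{tostate} and \ref{toaction}, their values on $|\Delta|^p$ are precisely the quotients in the definition of $\epsilon_p(\cX)$. So the formula follows from Lemmas \ref{dual} and \ref{unit}, and the infimum is attained if it is finite.

If $\epsilon_p(\cX)>0$, then Theorem \ref{crit} applies to every action, since subspaces of $L^p$ are uniformly convex. If $\epsilon_p(\cX)=0$, there is an action with a point $x$ which is not fixed and satisfies $b_x(\Delta)=0$. By Lemma \ref{harm} this action has no fixed point.
\end{proof}

\begin{example}
Criteria of \.Zuk's type give certificates with small support. Assume $1\notin S$, and join $s,t\in S$ if $s^{-1}t\in S$. Assume that this graph is regular of degree $k\geq1$, and that for some $\kappa<1$ and all $u\colon S\to\R$ with mean value $\bar u$ we have
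$$\sum_{s\in S}|u(s)-\bar u|^p\leq\frac\kappa k\sum_{s\sim t}|u(s)-u(t)|^p,$$
where the last sum runs over ordered pairs. Each $r\in S$ occurs exactly $k$ times as $s^{-1}t$. So the right hand side equals $\kappa E_p$ up to a coboundary. On the other hand $u(1)-\bar u=\Delta(u)/|S|$, so for every $\delta>0$ there is $C$ with
$$E_p(u)\leq(1+\delta)\sum_{s\in S}|u(s)-\bar u|^p+C|\Delta(u)|^p.$$
Hence $C|\Delta|^p-(1-(1+\delta)\kappa)E_p\in Q(\cP_p)$. For $p=2$ the assumption is \.Zuk's condition $\lambda_1>1/2$. For other $p$ compare \cite{Bo,No}.
\end{example}

\section{Rational Certificates and Algorithms}\label{sec:alg}

The certificates from Theorem \ref{pos} may involve arbitrary continuous functions. The order unit allows us to replace them by finite expressions.

\begin{lemma}\label{approx}
Let $\epsilon>0$, let $f_s\in\cC_p$ be supported in $B$, and assume
\begin{equation}\label{cert}
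|\Delta|^p-\epsilon E_p-\sum_{s\in S}(f_s-sf_s)\geq0.
\end{equation}
Let $D\subset\cC_p$ be a $\Q$-subspace containing all $gE_p$. Assume that for every $\delta>0$ there are $f'_s\in D$ with $|f_s-f'_s|\leq\delta\rho_{B,p}$. Then \eqref{cert} also holds with a rational $\epsilon>0$ and with all $f_s$ in $D$.
\end{lemma}
\begin{proof}
After decreasing $\epsilon$ we can assume that it is rational. Choose a rational $\delta>0$ with $2\delta|S||B|<\epsilon$. Then
$$|\Delta|^p-\epsilon E_p-\sum_s(f'_s-sf'_s)+\delta\sum_s(\rho_{B,p}+s\rho_{B,p})\geq0.$$
The last sum equals $2|S||B|E_p+\sum_s(h_s-sh_s)$, where the $h_s$ are integer combinations of translates of $E_p$. So \eqref{cert} holds with $\epsilon-2\delta|S||B|$ and $f'_s-\delta h_s$.
\end{proof}

For even $p$, the space $\cP_p$ consists of all forms of degree $p$ in the variables $c(g)$, $g\neq1$, since powers of linear forms span all forms. By an \emph{elementary fraction} we then mean a function $P/\rho_{B,2}^{\,m}$, where $m\geq0$, and $P$ is a form of degree $p+2m$ with rational coefficients in the linear forms $gc(s)$, $g\in B$, $s\in S$. If $m\geq1$, we extend it by zero where the denominator vanishes. The result lies in $\cC_p$.

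\begin{theorem}\label{finite}
Let $1<p<\infty$.
\begin{enumerate}
\item The group $\Gamma$ has the fixed point property for closed subspaces of $L^p$-spaces if and only if \eqref{cert} holds with a rational $\epsilon>0$, and with $f_s$ in the $\Q$-span of the functions $|a|^p$, $a\in\omega_\Q$.
\item If $p$ is not an even integer, the conditions in (1) are equivalent to $FL^p$.
\item If $p$ is an even integer, then $\Gamma$ has $FL^p$ if and only if there is an identity
$$\Delta^p-\epsilon\sum_{s\in S}c(s)^p=\sum_{s\in S}(f_s-sf_s)+\sum_{j=1}^k r_j^2$$
in the field of rational functions over $\Q$ in the commuting variables $c(g)$, $g\neq1$, where $\epsilon>0$ and the $f_s$ are sums of elementary fractions.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) follows from Theorem \ref{pos} and Lemma \ref{approx}, by approximating all coefficients with rational numbers.

In (2), the conditions from (1) clearly imply $FL^p$. Conversely, $FL^p$ gives \eqref{cert} with $f_s\in\cC_p$, supported in some $B$. We use the classical uniqueness theorem for the $p$-cosine transform, see \cite{Ne}: if $p$ is not an even integer, then an even finite signed measure $\nu$ on a Euclidean sphere is zero, as soon as $\int|a|^p\,d\nu=0$ for all linear forms $a$. By duality, the functions $|a|^p$ with $a\in\omega_B$ span a dense subspace of the even continuous functions on the sphere $\{\rho_{B,2}=1\}$ in $\omega_B^*$. So Lemma \ref{approx} applies to the space from (1).

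For (3), assume $FL^p$ and take $f_s$ and $B$ as before. By the Stone--Weierstrass theorem, each $f_s$ is a uniform limit on this sphere of even polynomials with rational coefficients. We multiply the homogeneous components of such a polynomial by powers of $\rho_{B,2}$, to obtain a form of some degree $p+2m$. So the polynomial agrees on the sphere with an elementary fraction. By Lemma \ref{approx}, the inequality \eqref{cert} holds with a rational $\epsilon>0$ and with sums of elementary fractions. Its left hand side is a rational function over $\Q$, which is nonnegative wherever it is defined. By Artin's theorem \cite{Ar} it is a sum of squares of rational functions over $\Q$.

Conversely, the identity gives \eqref{cert} on a dense set, and thus everywhere by continuity. Theorem \ref{pos} then gives $FL^p$.
\end{proof}

\begin{remark}
The equivalence of the two fixed point properties in (2) can also be obtained from Hardin's extension theorem for isometries, as in \cite{BFGM}.
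\end{remark}

\begin{theorem}\label{algo}
There is an algorithm which takes a finite presentation of a group $\Gamma$ and a rational number $p>1$, and which halts if and only if $\Gamma$ has $FL^p$. The same is true for the fixed point property on closed subspaces of $L^p$-spaces.
\end{theorem}
\begin{proof}
Let $S$ be the list of generators and their inverses. A \emph{candidate} consists of two pieces of data. The first is an inequality \eqref{cert}, with $\epsilon$ and $f_s$ as in the relevant part of Theorem \ref{finite}, but written with words in $S$ instead of group elements. The second is a finite list of pairs $(w,w')$ of the occurring words, each with a derivation of $w=w'$ from the relations. The candidates can be enumerated.

For each candidate consider the following statement: the inequality holds for all real numbers $u(w)$ which satisfy $u(w)=u(w')$ for the listed pairs. Since $p$ is rational, this is a first order statement about the ordered field $\R$. We decide it with Tarski's algorithm, and halt if it is true.

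If the algorithm halts, then \eqref{cert} holds on $\R^\Gamma$, and Theorem \ref{pos} gives the fixed point property. Conversely, take a certificate from Theorem \ref{finite}, write it with words, and list all pairs of occurring words that are equal in $\Gamma$. Every assignment compatible with this list comes from a function on $\Gamma$. So the statement is true for this candidate.
\end{proof}

Note that the proof does not need a solution of the word problem, and that it also works for recursively enumerable sets of relations.

\begin{remark}
Theorem \ref{algo} cannot be improved to a decision procedure. If $G$ is nontrivial, then $G*G$ acts on its Bass--Serre tree with unbounded orbits, and thus acts without fixed point on the $\ell^p$-space of the oriented edges. So $G*G$ has $FL^p$ if and only if $G$ is trivial, and this is undecidable by the Adian--Rabin theorem.
\end{remark}

\begin{corollary}
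There is an algorithm which, given a finite presentation of a Kazhdan group $\Gamma$, lists a nondecreasing sequence of rational numbers converging to $p_\Gamma$. Moreover, $FL^p$ is semidecidable for every computable real number $p>1$.
\end{corollary}
\begin{proof}
We first recover the known fact that $FL^p$ is an open condition on $p$. Assume \eqref{cert}, with $f_s$ supported in $B$. For $r>1$ set $f_{s,r}=f_s\cdot\rho_{B,2}^{(r-p)/2}$, extended by zero. This is an element of $\cC_r$. The functions
$$n_r=|\Delta|^r-\epsilon E_r-\sum_s(f_{s,r}-sf_{s,r})$$
are supported in a fixed finite set $B'$, and $n_r(u)$ is jointly continuous in $r$ and $u$. Choose $\delta>0$ with $\delta|B'|<\epsilon$. Since $n_p\geq0$, compactness of the sphere gives $n_r+\delta\rho_{B',r}\geq0$ for $r$ close to $p$. So $|\Delta|^r-(\epsilon-\delta|B'|)E_r\in Q(\cC_r)$, and $\Gamma$ has $FL^r$.

Hence $p_\Gamma$ is the supremum of all rational $r$ for which $\Gamma$ has $FL^r$. These can be listed, by running the algorithm from Theorem \ref{algo} for all $r$ in parallel. By openness and the monotonicity theorem of \cite{MS} quoted in the introduction, $\Gamma$ has $FL^p$ if and only if some $r>p$ occurs in this list.
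\end{proof}

\section{Uniformly Convex Spaces}\label{sec:uc}

In this section let $q\geq2$ be an integer and $0<\kappa\leq1$ rational. We denote by $\mathcal U(q,\kappa)$ the class of all Banach spaces which satisfy
\begin{equation}\label{uc}
\|x+y\|^q+\|x-y\|^q\geq2\|x\|^q+2\kappa\|y\|^q.
\end{equation}
These spaces are uniformly convex. By Pisier's theorem \cite{Pi}, every uniformly convex space belongs to one of these classes after renorming.

Here the certificates are purely linear. Let $W$ be the real vector space with one basis vector $[a]$ for each $a\in\omega_\Q$. We call the following elements \emph{elementary}, where $a,b\in\omega_\Q$, $t\in\Q$ and $g\in\Gamma$:
$$[a],\qquad\pm([ta]-|t|^q[a]),\qquad\pm([ga]-[a]),$$
$$[a+b]+[a-b]-2[a]-2\kappa[b].$$

\begin{theorem}\label{thm:uc}
The group $\Gamma$ has the fixed point property for $\mathcal U(q,\kappa)$ if and only if, for some rational $\epsilon>0$, the element
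$$[\Delta]-\epsilon\sum_{s\in S}[c(s)]$$
is a combination of elementary elements with nonnegative rational coefficients. In particular, this property is semidecidable for finitely presented groups.
\end{theorem}
\begin{proof}
For an action on a space from the class and a point $x$, the functional $[a]\mapsto\|b_x(a)\|^q$ is nonnegative on elementary elements. So a representation as stated gives $\epsilon\,d(x)^q\leq\|b_x(\Delta)\|^q$ for all $x$, and Theorem \ref{crit} provides a fixed point.

For the converse let $Q$ be the cone generated by the elementary elements, and let $e=\sum_s[c(s)]$. Using the last type of elementary element for $(a+b)/2$ and $(a-b)/2$, we find
$$2^{q-1}([a]+[b])-[a+b]\in Q.$$
Since $\omega_\Q$ is spanned by the elements $gc(s)$, it follows that $e$ is an order unit.

Assume that there is no representation as stated. A rational vector which is a nonnegative real combination of rational vectors is also a nonnegative rational combination of them. So $[\Delta]-\epsilon e\notin Q$ for all $\epsilon>0$. By Lemma \ref{dual} there is a state $\varphi$ with $\varphi([\Delta])=0$.

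The function $N(a)=\varphi([a])$ on $\omega_\Q$ is nonnegative, invariant, and satisfies $N(ta)=|t|^qN(a)$. It is midpoint convex, and hence convex for rational weights. Set $\|a\|=N(a)^{1/q}$. For rational numbers $r>\|a\|$ and $r'>\|b\|$, the element $(a+b)/(r+r')$ is a rational convex combination of $a/r$ and $b/r'$, so $\|a+b\|\leq r+r'$. Thus $\|\cdot\|$ is a seminorm.

Dividing out the null vectors and completing, we obtain a real Banach space $X$ which satisfies \eqref{uc}. It carries an isometric representation of $\Gamma$, and $\xi\mapsto g\xi+c(g)$ is an affine isometric action. The origin is not fixed since $\varphi(e)=1$, but $b_0(\Delta)=0$. By Lemma \ref{harm} the action has no fixed point.

Finally, a representation as stated is a finite identity which uses only finitely many equalities in $\Gamma$. It can therefore be found by enumeration.
\end{proof}

\begin{remark}
The class $\mathcal U(2,1)$ is the class of Hilbert spaces. In this case the linear map $[a]\mapsto a^*a$ sends each elementary element to a hermitian square or to zero, and it sends $[\Delta]-\epsilon e$ to $\Delta^2-2\epsilon\Delta$. So Theorem \ref{thm:uc} contains the nontrivial implication in Ozawa's theorem.
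\end{remark}

Our proofs give no bound on the size of a certificate, and by undecidability there is no computable one. We also do not know whether the fractions $f_s$ in Theorem \ref{finite}(3) can always be replaced by polynomials. By Theorem \ref{finite}(1) this is equivalent to the following question.

\begin{question}
Let $p\geq4$ be an even integer. Does every finitely generated group with $FL^p$ have the fixed point property for closed subspaces of $L^p$-spaces?
\end{question}

\end{document}
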